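# A short proof of the Geng–Zarnescu theorem on Landau–de Gennes point defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Zarnescu proved that, near a point defect, Landau–de Gennes minimizers are uniformly close to the limiting harmonic map outside a core of size $\varepsilon$. They also proved that the blown-up core is asymptotic to the same hedgehog as the harmonic map. We give a short proof, consisting of one compactness lemma, an elementary inequality on $\mathbb S^2$, and one decay estimate.

## 1. The theorem

Let $\mathcal S_0$ be the space of traceless symmetric $3\times3$ matrices. For $a^2,b^2,c^2>0$ put
$$
f(Q)=-\tfrac{a^2}{2}\operatorname{tr}Q^2-\tfrac{b^2}{3}\operatorname{tr}Q^3+\tfrac{c^2}{4}(\operatorname{tr}Q^2)^2+\text{const},\qquad \min_{\mathcal S_0}f=0,
$$
$$
e_\varepsilon(Q)=\tfrac12|\nabla Q|^2+\varepsilon^{-2}f(Q),\qquad I_\varepsilon(Q,G)=\int_G e_\varepsilon(Q).
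$$
The zero set of $f$ is $\mathcal N=q(\mathbb S^2)$, where
$$
q(m)=s_+\left(m\otimes m-\tfrac13\mathrm{Id}\right),\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
$$
A *local minimizer* minimizes the energy under compactly supported $H^1$ perturbations. A *hedgehog* is a map $q(Tx/|x|)$ with $T\in O(3)$. The matrices $T$ and $-T$ give the same hedgehog.

Throughout, $\Omega\subset\mathbb R^3$ is a smooth, bounded, simply connected domain and $\varepsilon_n\to0$. The map $Q_n$ minimizes $I_{\varepsilon_n}(\cdot,\Omega)$ with fixed boundary values $q(n_b)$, where $n_b\in C^\infty(\partial\Omega,\mathbb S^2)$. As in [GZ], we assume convergence in the sense of [MZ, NZ]:
$$
Q_n\to Q_*=q(n_*)\quad\text{in }H^1(\Omega)\text{ and in }C^\infty_{\rm loc}(\Omega\setminus\operatorname{Sing}Q_*),\tag{1}
$$
where $Q_*$ is a minimizing harmonic map into $\mathcal N$. This always holds along a subsequence.

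Fix $x_0\in\operatorname{Sing}Q_*=\operatorname{Sing}n_*$. By [BCL, S1], $n_*(x_0+rx)\to Tx/|x|$ as $r\to0$, for some $T\in O(3)$. Let $\Phi(x)=q(Tx/|x|)$.

**Theorem.** *There are points $x_n\to x_0$ with the following properties.*

1. *A subsequence of $Q_n(x_n+\varepsilon_n\,\cdot)$ converges in $C^\infty_{\rm loc}(\mathbb R^3)$ to a local minimizer $Q$ of $I_1$.*

2. *For every such limit and every $k\ge0$,*
$$|x|^k\,|\nabla^k(Q-\Phi)(x)|\to0\qquad\text{as }|x|\to\infty.$$
*Moreover, $Q(R\,\cdot)\to\Phi$ in $H^1_{\rm loc}(\mathbb R^3)$ and $R^{-1}I_1(Q,B_R)\to8\pi s_+^2$ as $R\to\infty$.*

3. *Suppose $\overline B_r(x_0)\subset\Omega$ contains no other singular point, $R_n\to\infty$ and $R_n\varepsilon_n<r$. Then, for every $k\ge0$,*
$$
\sup_{R_n\varepsilon_n\le|x|\le r}|x|^k\,\big|\nabla^kQ_n(x_n+x)-\nabla^kQ_*(x_0+x)\big|\to0.
$$

This contains the main theorem of Geng and Zarnescu [GZ, Theorem 1.1], which is the case $k=0$.

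### Previous work

The convergence (1) is due to Majumdar–Zarnescu [MZ] and Nguyen–Zarnescu [NZ]. Canevari [C] proved a general compactness theorem for local minimizers. More recently, Fu, Wang and Wang [FWW] proved sharp covering estimates for the cores, an $L^{3,\infty}$ gradient bound and the optimal rate for the bulk energy. These results do not compare the orientation of the hedgehog at different scales.

To my knowledge, the only earlier proof of the theorem is that of [GZ], which follows the work of Millot and Pisante [MP] on the Ginzburg–Landau functional. It has three main stages:

- The diameter of the core is bounded using Luckhaus' lemma, energy quantization for stationary harmonic maps and a two-point density argument.
- The tangent map of $Q$ at infinity is shown to be unique, using the equation for the projection of $Q$ onto $\mathcal N$ and pointwise bounds on its error terms.
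- That tangent map is matched with $\Phi$ by a second decay estimate, based on a convergence rate from [NZ].

### What is new

The proof below replaces these stages by two steps.

First, we centre at a point where $Q_n$ is far from $\mathcal N$. Every limit at a scale $\varepsilon_n\ll\rho_n\ll1$ is then singular at the origin, and monotonicity forces it to be a hedgehog (Lemma 1). The only competitor needed is a cut-off.

Second, we show that this hedgehog does not rotate as the scale varies. We prove the new two-sided estimate
$$
\|Q_n(x_n+\rho\,\cdot)-Q_n(x_n+r\,\cdot)\|_{L^2(\mathbb S^2)}\le C\big((\varepsilon_n/\rho)^\alpha+r^\alpha\big),\qquad 0<\rho\le r\le r_0,
$$
for some $\alpha>0$, which we do not optimize (Proposition 3). It gives uniqueness at infinity, the matching and part 3 simultaneously. It also reproves the uniqueness of the tangent map of $Q_*$, so Simon's theorem serves only to phrase the statement. The cases $k\geq 1$ of part 3 come at no extra cost.

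Deducing decay from a Łojasiewicz inequality is Simon's idea [S1]. The inequality we need (Lemma 2) is an easy special case of one of Topping [T], and we prove it directly. The iteration is Widman's hole filling [W].

## 2. Standard facts

Write $f'$ and $f''$ for the gradient and Hessian of $f$ on $\mathcal S_0$. The matrix
$$f'(Q)=-a^2Q-b^2\big(Q^2-\tfrac13|Q|^2\mathrm{Id}\big)+c^2|Q|^2Q$$
commutes with $Q$. On $\mathcal N$, the Hessian vanishes in the tangent directions. In the normal directions it has the positive eigenvalues $b^2s_+$, $b^2s_+$ and $2a^2+b^2s_+/3$.

Let $d(Q)=\operatorname{dist}(Q,\mathcal N)$. We can therefore fix $\delta>0$ such that, on $\{d\le\delta\}$, the nearest-point projection $\Pi$ onto $\mathcal N$ is smooth and
$$
C^{-1}d^2\le f\le Cd^2,\qquad d\le C|f'|,\qquad f''\ge-Cd.\tag{2}
$$

We use three published facts. All of them predate [GZ] and are also used there.

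**(A) Equation and monotonicity** [MZ, Section 4]. The maps $Q_n$ are smooth, satisfy $|Q_n|\le\sqrt{2/3}\,s_+$, and solve $\Delta Q_n=\varepsilon_n^{-2}f'(Q_n)$. For balls $B_r(y)\Subset\Omega$,
$$
r\frac{d}{dr}\Big(\frac1rI_{\varepsilon_n}(Q_n,B_r(y))\Big)\ge\int_{\partial B_r(y)}|\partial_rQ_n|^2 .
$$

**(B) Minimizing harmonic maps** [SU, BCL]; see also [S2]. Let $V$ be a locally minimizing harmonic map from an open subset of $\mathbb R^3$ into $\mathcal N$. Then $V$ is smooth outside a discrete set. The ratio $\frac1{2r}\int_{B_r(y)}|\nabla V|^2$ is nondecreasing in $r$, and it is constant only if $V$ is $0$-homogeneous about $y$. If $y$ is singular and $r_j\to0$, then a subsequence of $V(y+r_j\,\cdot)$ converges to a hedgehog in $H^1_{\rm loc}(\mathbb R^3)$ and in $C^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$.

The classification in [BCL] concerns $\mathbb S^2$-valued maps. It applies here because a homogeneous minimizer into $\mathcal N$ lifts through $q$ to a homogeneous minimizer into $\mathbb S^2$.

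A hedgehog has energy density $2s_+^2/|x|^2$. Hence, at a singular point, the ratio in (B) tends to
$$\Theta:=8\pi s_+^2\qquad\text{as }r\to0.$$

**(C) Smooth convergence where the limit is smooth** [MZ, NZ]. Let $\eta_n\to0$, and let $V_n$ be uniformly bounded local minimizers of $I_{\eta_n}$ in an open set $G$. Suppose that $V_n\to V$ in $H^1_{\rm loc}(G)$, that $\eta_n^{-2}f(V_n)\to0$ in $L^1_{\rm loc}(G)$, and that $V$ is smooth. Then $V_n\to V$ in $C^\infty_{\rm loc}(G)$.

Fact (C) is the interior form of (1). Since the main theorem of [NZ] is phrased for a Dirichlet problem, the appendix includes a short derivation of (C).

Whenever solutions $V_n$ converge in $C^2$ to an $\mathcal N$-valued map $V$, (2) and the equation give $\eta_n^{-2}f(V_n)\le C\eta_n^2|\Delta V_n|^2\to0$. Thus in (C), and likewise in (1) away from the singular set,
$$
e_{\eta_n}(V_n)\to\tfrac12|\nabla V|^2\quad\text{locally uniformly}.\tag{3}
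$$

## 3. Every intermediate scale sees a hedgehog

Take $x_0=0$, and fix $r_0$ such that $\overline B_{2r_0}\subset\Omega$ contains no other singular point. Let $x_n$ be a maximum point of $d(Q_n)$ on $\overline B_{r_0}$, and set
$$
U_n(x)=Q_n(x_n+x),\qquad \theta_n(r)=\frac1rI_{\varepsilon_n}(U_n,B_r)\quad(0<r\le r_0).
$$

By (B), the map $Q_*|_{\partial B_{r_0}}$ is homotopic in $\mathcal N$ to the restriction of a hedgehog. That restriction is a covering $\mathbb S^2\to\mathcal N$, so it is not null-homotopic. By (1), $\Pi Q_n|_{\partial B_{r_0}}$ is not null-homotopic either when $n$ is large. Hence $Q_n$ cannot map $\overline B_{r_0}$ into $\{d\le\delta\}$, that is,
$$
d(U_n(0))>\delta\qquad\text{for large }n.\tag{4}
$$
Now (1) gives $x_n\to0$. Consequently $U_n\to Q_*$ in $C^\infty_{\rm loc}(\Omega\setminus\operatorname{Sing}Q_*)$.

Minimality gives $I_{\varepsilon_n}(Q_n,\Omega)\le\frac12\int_\Omega|\nabla Q_*|^2$. Together with (1), this shows that $e_{\varepsilon_n}(Q_n)\to\frac12|\nabla Q_*|^2$ in $L^1(\Omega)$. So the nondecreasing functions $\theta_n$ are uniformly bounded, and
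$$
\lim_{r\to0}\lim_{n\to\infty}\theta_n(r)=\Theta.\tag{5}
$$

Call a sequence of radii $\rho_n$, possibly defined only along a subsequence, *intermediate* if $\rho_n\to0$ and $\varepsilon_n/\rho_n\to0$.

**Lemma 1.** *If $\rho_n$ is intermediate, then a subsequence of $U_n(\rho_n\,\cdot)$ converges to a hedgehog in $C^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$.*

*Proof.* By (B), $\frac12|x|^2|\nabla Q_*|^2$ is bounded on $\overline B_{r_0}\setminus\{0\}$. Fix $\Lambda>2s_+^2$ larger than its supremum. Let $\ell_n$ be the largest value of $|x|\le r_0$ at which
$$|x|^2e_{\varepsilon_n}(U_n)(x)\ge\Lambda,$$
with $\ell_n=0$ if there is none. By (3), $\ell_n\to0$.

*Step 1: the lemma holds if $\rho_n\ge\ell_n$.* Put $\eta_n=\varepsilon_n/\rho_n$ and $V_n=U_n(\rho_n\,\cdot)$, a local minimizer of $I_{\eta_n}$. By monotonicity and (5),
$$
\limsup_n\frac1RI_{\eta_n}(V_n,B_R)=\limsup_n\theta_n(R\rho_n)\le\Theta\qquad\text{for all }R>0.\tag{6}
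$$
So a subsequence converges weakly in $H^1_{\rm loc}(\mathbb R^3)$ to an $\mathcal N$-valued map $V$. For $1\le|x|\le r_0/\rho_n$ we have $e_{\eta_n}(V_n)\le\Lambda$. Hence the convergence is locally uniform on $\{|x|\ge1\}$, and $\nabla V$ is bounded there.

Let $R\ge1$, and let $W\in H^1_{\rm loc}(\mathbb R^3,\mathcal N)$ equal $V$ outside $B_R$. Fix $h>0$. Define $W_n=W$ in $B_R$, and on the shell $\Sigma=\{R\le|x|\le R+h\}$ define
$$
W_n=\Pi\big(V+\chi(V_n-V)\big)+\chi\,(V_n-\Pi V_n),\qquad \chi=\frac{|x|-R}{h}.
$$
This equals $V$ on the inner sphere and $V_n$ on the outer sphere. For large $n$ we have, on $\Sigma$,
$$
|\nabla W_n|\le C+Ch^{-1}\|V_n-V\|_{L^\infty(\Sigma)},\qquad d(W_n)\le d(V_n).
$$
By (2), it follows that $e_{\eta_n}(W_n)\le C$ on $\Sigma$ for large $n$, with $C$ independent of $h$. Compare $V_n$ with $W_n$ in $B_{R+h}$, and let $n\to\infty$ and then $h\to0$. With lower semicontinuity, this gives
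$$
\tfrac12\int_{B_R}|\nabla V|^2\le\limsup_nI_{\eta_n}(V_n,B_R)\le\tfrac12\int_{B_R}|\nabla W|^2.
$$
Thus $V$ is locally minimizing. Taking $W=V$ shows that $V_n\to V$ in $H^1_{\rm loc}$ and $\eta_n^{-2}f(V_n)\to0$ in $L^1_{\rm loc}$.

By (C), $V_n\to V$ smoothly away from $\operatorname{Sing}V$. So (4) forces $0\in\operatorname{Sing}V$. The ratio $\frac1{2R}\int_{B_R}|\nabla V|^2$ is then at least $\Theta$ by (B), and at most $\Theta$ by (6). Therefore $V$ is homogeneous. It coincides with its own tangent map at $0$, so it is a hedgehog.

*Step 2: $\ell_n=O(\varepsilon_n)$.* Otherwise a subsequence of $\ell_n$ is intermediate. Step 1 with $\rho_n=\ell_n$, together with (3), gives along a further subsequence
$$\Lambda\le\max_{|x|=1}e_{\eta_n}(V_n)\to2s_+^2,$$
a contradiction.

Hence every intermediate sequence eventually satisfies $\rho_n\ge\ell_n$, and Step 1 applies. ∎

## 4. The hedgehog does not rotate

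In this section $\nabla$, $\Delta$ and $\|\cdot\|$ denote the gradient, the Laplacian and the $L^2$ norm on $\mathbb S^2$.

For a smooth map $m:\mathbb S^2\to\mathbb S^2$, let $m_1,m_2$ be its derivatives in an oriented orthonormal frame. Put
$$J=m\cdot(m_1\times m_2),\qquad D=|\nabla m|^2-2J.$$
Then $\int_{\mathbb S^2}J=4\pi\deg m$, and $D\equiv0$ if $m$ is a rotation.

**Lemma 2.** *If $\deg m=1$ and $D\le2$ everywhere, then*
$$0\le\|\nabla m\|^2-8\pi\le\|m\times\Delta m\|^2.$$

*Proof.* Every one-form $\beta$ on $\mathbb S^2$ is an orthogonal sum $\mathrm d\varphi+*\mathrm d\psi$, and the first nonzero eigenvalue of $-\Delta$ is $2$. Hence
$$
2\|\beta\|^2\le\|\Delta\varphi\|^2+\|\Delta\psi\|^2=\|\operatorname{div}\beta\|^2+\|\operatorname{curl}\beta\|^2.
$$
Apply this to the $\mathbb R^3$-valued form $\beta=m\times\mathrm dm+*\mathrm dm$. Its two components in the frame are $m\times m_1-m_2$ and $m\times m_2+m_1$, and each has squared length $D$. Thus
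$$
|\beta|^2=2D,\qquad \operatorname{div}\beta=m\times\Delta m,\qquad\operatorname{curl}\beta=\Delta m+2Jm.
$$
In particular $D\ge0$. Since $m\cdot\Delta m=-|\nabla m|^2$, we have $|\operatorname{curl}\beta|^2=|m\times\Delta m|^2+D^2$. Therefore
$$
4\int D\le2\|m\times\Delta m\|^2+\int D^2\le2\|m\times\Delta m\|^2+2\int D.
$$
Finally, $\int D=\|\nabla m\|^2-8\pi$. ∎

**Proposition 3.** *There are $C,\alpha>0$ such that, for all $n$ and all $0<\rho\le r\le r_0$,*
$$
\|U_n(\rho\,\cdot)-U_n(r\,\cdot)\|\le C\big((\varepsilon_n/\rho)^\alpha+r^\alpha\big).\tag{7}
$$

*Proof.* Fix a small $\gamma\in(0,\delta)$. There is a large $L$ such that, whenever $L\varepsilon_n\le\rho\le1/L$, the map $U_n(\rho\,\cdot)$ is within $\gamma$ of some hedgehog in $C^4(\overline B_2\setminus B_{1/2})$. Otherwise, counterexamples with $L\to\infty$ would form an intermediate sequence contradicting Lemma 1.

Fix $n$. All constants below are independent of $n$. For $\omega\in\mathbb S^2$ and $t\in[t_-,t_+]:=[\log(L\varepsilon_n),-\log L]$, set
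$$
u(t,\omega)=U_n(e^t\omega),\qquad\eta(t)=\varepsilon_ne^{-t}\le1,\qquad\theta(t)=\theta_n(e^t).
$$
The equation becomes
$$
u_{tt}+u_t+\Delta u=\eta^{-2}f'(u).\tag{8}
$$
The derivatives of $u$ up to order four are bounded. So (8) and (2) give
$$
d(u)\le C\eta^2,\qquad\eta^{-2}f(u)\le C\eta^2,\qquad\eta^{-2}f''(u)\ge-C.\tag{9}
$$
By the definition of $\theta$ and by (A),
$$
\theta+\theta'=\tfrac12\|u_t\|^2+\tfrac12\|\nabla u\|^2+\int_{\mathbb S^2}\eta^{-2}f(u),\qquad\theta'\ge\|u_t\|^2.\tag{10}
$$
We study the function $\sigma=\theta-\Theta-\eta$. It is uniformly bounded and increasing, with
$$
\sigma'=\theta'+\eta\ge\|u_t\|^2+\eta.\tag{11}
$$

*Step 1: $|\sigma|\le C(\sigma'+\|u_{tt}\|^2)$.* Fix $t$. Since $q$ is a covering and $q(-m)=q(m)$, we can write $\Pi u(t,\cdot)=q(m)$, where $m:\mathbb S^2\to\mathbb S^2$ is within $C\gamma$ of a rotation in $C^1$. We take $\gamma$ small enough that Lemma 2 applies to $m$.

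The difference $w=u-q(m)$ is bounded in $C^4(\mathbb S^2)$, and $|w|\le C\eta^2$ by (9). By interpolation,
$$\|w\|_{C^2}\le C\|w\|_{C^0}^{1/2}\|w\|_{C^4}^{1/2}\le C\eta.$$
Take the commutator of (8) with $u$. The right side disappears, because $f'(u)$ commutes with $u$. Hence
$$
\begin{aligned}
s_+^2(m\otimes\Delta m-\Delta m\otimes m)&=[q(m),\Delta q(m)]\\
&=[u,\Delta u]+O(\eta)=-[u,u_{tt}+u_t]+O(\eta).
\end{aligned}
$$
The left side has pointwise norm $\sqrt2\,s_+^2|m\times\Delta m|$. Also $\frac12\|\nabla u\|^2=s_+^2\|\nabla m\|^2+O(\eta)$. Lemma 2 therefore gives
$$
\big|\tfrac12\|\nabla u\|^2-\Theta\big|\le C\big(\|u_{tt}\|^2+\|u_t\|^2+\eta\big).
$$
Insert this in (10), and use (9) and (11). This proves the claim.

*Step 2: removing $u_{tt}$.* Suppose $[t-2,t+2]\subset[t_-,t_+]$. Let $\chi$ be a standard cut-off supported in this interval and equal to $1$ on $[t-1,t+1]$. By (8), $v=u_t$ solves
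$$
v_{tt}+v_t+\Delta v=\eta^{-2}f''(u)v+2\eta^{-2}f'(u).
$$
Multiply by $\chi^2v$ and integrate by parts on the cylinder, using $f'(u)\cdot v=\partial_t(f(u))$:
$$
\iint\chi^2\big(|v_t|^2+|\nabla v|^2\big)=\iint\Big((\chi^2-2\chi\chi')\,v\cdot v_t-\chi^2\eta^{-2}f''(u)[v,v]+2(\chi^2\eta^{-2})'f(u)\Big).
$$
Young's inequality, (9) and (11) give
$$
\int_{t-1}^{t+1}\|u_{tt}\|^2\le C\int_{t-2}^{t+2}\big(\|u_t\|^2+\eta^2\big)\le C\int_{t-2}^{t+2}\sigma'.
$$
Since $\sigma$ is monotone, $|\sigma(t)|\le\int_{t-1}^{t+1}|\sigma|$. Integrating Step 1 now yields
$$
|\sigma(t)|\le C_0\big(\sigma(t+2)-\sigma(t-2)\big).\tag{12}
$$

*Step 3: hole filling.* Fix $t$ with $\tau:=\min(t-t_-,\,t_+-t)\ge1$. The function
$$g(s)=\sigma(t+s)-\sigma(t-s),\qquad0\le s\le\tau,$$
is increasing and uniformly bounded. For $2\le s\le\tau-2$, apply (12) at $t+s$ and at $t-s$:
$$
g(s-2)\le g(s)\le|\sigma(t+s)|+|\sigma(t-s)|\le C_0\big(g(s+2)-g(s-2)\big).
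$$
Thus $g(s-2)\le\frac{C_0}{1+C_0}\,g(s+2)$. Iteration gives $g(1)\le Ce^{-2\alpha\tau}$, where $\alpha=\frac18\log(1+1/C_0)$. By (11) and the Cauchy–Schwarz inequality,
$$
\int_{t-1}^{t+1}\|u_t\|\le\sqrt{2g(1)}\le Ce^{-\alpha\tau}\le C\big((\varepsilon_ne^{-t})^\alpha+e^{\alpha t}\big).
$$

If $t_-+1\le\log\rho\le\log r\le t_+-1$, sum this over those $t=\log\rho,\ \log\rho+1,\dots$ that do not exceed $\log r$. The two geometric series give (7). In all other cases $(\varepsilon_n/\rho)^\alpha+r^\alpha\ge(eL)^{-\alpha}$, and (7) follows from the uniform bound on $U_n$. ∎

## 5. Proof of the theorem

Let $\rho_n$ be intermediate, and let $\Psi$ be a hedgehog limit of $U_n(\rho_n\,\cdot)$ given by Lemma 1. Put $\rho=\rho_n$ in (7) and let $n\to\infty$:
$$
\|\Psi-Q_*(r\,\cdot)\|_{L^2(\mathbb S^2)}\le Cr^\alpha\qquad(0<r\le r_0).
$$
Letting $r\to0$ shows that every tangent map of $Q_*$ at $0$ equals $\Psi$. In particular $\Psi=\Phi$.

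So every intermediate sequence has a subsequence along which $U_n(\rho_n\,\cdot)\to\Phi$ in $C^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$. It follows that, for each $k$,
$$
\mu_k(L):=\sup\Big\{|x|^k|\nabla^k(U_n-\Phi)(x)|:\ n\ge1,\ L\varepsilon_n\le|x|\le1/L\Big\}\to0\quad\text{as }L\to\infty.\tag{13}
$$
Indeed, if (13) failed, the radii $|x|$ of the offending points would form an intermediate sequence with no such subsequence.

**Part 1.** The maps $\widetilde Q_n=U_n(\varepsilon_n\,\cdot)$ are uniformly bounded and solve $\Delta\widetilde Q_n=f'(\widetilde Q_n)$ on balls exhausting $\mathbb R^3$. By interior elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}(\mathbb R^3)$ to a map $Q$. For bounded open $G$ and $\varphi\in H^1_0(G,\mathcal S_0)\subset L^4$, the inequality
$$I_1(\widetilde Q_n,G)\le I_1(\widetilde Q_n+\varphi,G)$$
passes to the limit. Hence $Q$ is a local minimizer.

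**Part 2.** In (13), take $x=\varepsilon_ny$ with $y$ fixed and let $n\to\infty$. Since $\Phi$ is homogeneous,
$$
|y|^k|\nabla^k(Q-\Phi)(y)|\le\mu_k(L)\qquad\text{for }|y|\ge L.
$$
This is the first assertion. In particular $|\nabla Q(y)|\le C/|y|$, so dominated convergence gives $Q(R\,\cdot)\to\Phi$ in $H^1_{\rm loc}(\mathbb R^3)$. By (2), $f(Q)\le C|\Delta Q|^2\le C|y|^{-4}$ for large $|y|$. Thus $f(Q)$ is integrable, and $R^{-1}I_1(Q,B_R)\to\Theta$.

**Part 3.** In (13), keep $x$ fixed and let $n\to\infty$:
$$
|x|^k|\nabla^k(Q_*-\Phi)(x)|\le\mu_k(L)\qquad\text{for }0<|x|\le1/L.
$$
Once $R_n\ge L$, we therefore have
$$|x|^k|\nabla^k(U_n-Q_*)(x)|\le2\mu_k(L)\qquad\text{for }R_n\varepsilon_n\le|x|\le1/L.$$
On the fixed annulus $1/L\le|x|\le r$, we know that $U_n\to Q_*$ in $C^k$. Let $n\to\infty$ and then $L\to\infty$. ∎

## Appendix. The local form (C) of smooth convergence

We derive (C) from the standard small-energy estimate [MZ, Proposition 4 and Lemma 7], stated for local minimizers in [FWW, Lemma 2.6]:

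> Given $M$, there are $\kappa,C>0$ with the following property. If $V$ is a local minimizer of $I_\eta$ in $B_{4r}(y)$ with $|V|\le M$, $\eta/\kappa<r<1$ and $I_\eta(V,B_{2r}(y))<\kappa r$, then $e_\eta(V)\le Cr^{-2}$ on $B_r(y)$.

In (C) the limit is smooth, so this applies on a small ball around each point, for large $n$. Hence $\nabla V_n$ is locally bounded and $d(V_n)\to0$ locally uniformly. It remains to bound the higher derivatives. We drop the index $n$ and put $w=V-\Pi V$.

For $Q$ near $\mathcal N$, the projection is $\Pi Q=q(m)$, where $m$ is the leading eigenvector of $Q$. Adding a small multiple of $f'(Q)$ does not change this eigenvector, so $\Pi'(Q)f'(Q)=0$.

Next, $f'(Q)=A(Q)(Q-\Pi Q)$, where
$$
A(Q)=\int_0^1f''\big(\Pi Q+s(Q-\Pi Q)\big)\,ds+\big(\text{orthogonal projection onto }T_{\Pi Q}\mathcal N\big).
$$
The operator $A(Q)$ is smooth in $Q$ and uniformly positive definite near $\mathcal N$. The equation for $V$ now gives
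$$
\Delta V=A(V)\,\eta^{-2}w,\qquad-\Delta w+\eta^{-2}A(V)w=\Pi''(V)[\nabla V,\nabla V].\tag{14}
$$

Let $X^k=\bigcap_{p<\infty}W^{k,p}_{\rm loc}$, which is an algebra. Suppose that $V$ is bounded in $X^{k+1}$ and, if $k\ge1$, that $\eta^{-2}w$ is bounded in $X^{k-1}$. This holds for $k=0$.

Let $z$ be a $k$-th derivative of $w$ multiplied by a cut-off. By the second equation in (14) and Leibniz' rule,
$$F:=-\Delta z+\eta^{-2}A(V)z$$
is bounded in $L^p$ for every $p<\infty$. Testing with $|z|^{p-2}z$, for $p\ge2$, gives $\eta^{-2}\|z\|_{L^p}\le C\|F\|_{L^p}$. So $\eta^{-2}w$ is bounded in $X^k$. By the first equation in (14) and interior $L^p$ estimates, $V$ is bounded in $X^{k+2}$. Induction and Sobolev embedding prove (C). ∎
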